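\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Unions of Haar-smallest sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwela proved that the union of two Haar-finite subsets of the real line need not be Haar-finite. We show that every uncountable abelian Polish group contains two closed Haar-$1$ sets whose union is neither Haar-countable nor null-finite. In particular, Haar-countable sets never form an ideal.

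In every such group we also find a closed Haar-finite set which is not a countable union of Haar-$n$ sets (with varying $n$), a closed null-finite set which is not a countable union of Haar-countable sets, and a closed Haar-null and Haar-meager set which is not a countable union of Borel null-finite sets. In locally compact groups all these examples are compact. This answers four questions of Kwela and one of Banakh and Jab\l o\'nska. The main tool is a theorem on translating thin compact sets apart, valid also in locally compact groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is an uncountable abelian Polish group and $\N=\{1,2,\ldots\}$. A space homeomorphic to $2^\N$ is called a Cantor set. We study unions of sets of the following kinds.

\begin{df}
A Borel set $B\subseteq X$ is
\begin{itemize}
\item \emph{Haar-countable}, \emph{Haar-finite} or \emph{Haar-$n$} (where $n\in\N$) if for some Cantor set $D\subseteq X$ all the sets $B\cap(D+x)$, $x\in X$, are countable, are finite or have at most $n$ elements, respectively;
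\item \emph{null-finite} if for some convergent sequence $(z_k)$ in $X$ all the sets $\{k: z_k+x\in B\}$, $x\in X$, are finite.
\end{itemize}
We call $D$, or $(z_k)$, a \emph{witness}. The names in the first item are also used for arbitrary subsets of such Borel sets.
\end{df}

The first three notions are the subject of Kwela's paper \cite{Kwela}; see also the earlier work of Zakrzewski \cite{Zak}. Null-finite sets come from Banakh and Jab\l o\'nska \cite{BJ}. A general framework was developed by Banakh, G\l\c ab, Jab\l o\'nska and Swaczyna \cite{BGJS}. Let $\I$ be a semi-ideal on $2^\N$, that is, a family closed under subsets. The \emph{Haar-$\I$} sets are the subsets of those Borel sets $B$ for which some continuous $f\colon 2^\N\to X$ satisfies $f^{-1}[B+x]\in\I$ for all $x$. The ideals of null and of meager sets give the Haar-null and the Haar-meager sets.

The main theorem of \cite{Kwela} (Theorem 6.1; we use the numbering of the arXiv version) provides two Haar-finite subsets of $\R$, one compact and one $F_\sigma$, whose union is not Haar-finite. It extends to groups of the form $\R\times Y$. The union in that example is still Haar-countable, and the compact summand is not Haar-$n$ for any $n$. For general $X$, Banakh, Lyaskovska and Repov\v s \cite[Theorem 3]{BLR} had found two closed sets, each with continuum many disjoint translates, whose union meets all its translates and so is not Haar-$1$. Our main result is the following.

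\begin{thm}\label{main}
Every uncountable abelian Polish group $X$ contains closed Haar-$1$ sets $A$ and $B$ such that $A\cup B$ is neither Haar-countable nor null-finite. If $X$ is locally compact, then $A$ and $B$ can be chosen compact.
\end{thm}

Thus two sets from the lowest level of the hierarchy can have a union outside all of its levels. Local compactness is necessary for the last sentence (Remark \ref{sharp}). The theorem contradicts \cite[Theorem 2.3]{Kwela}, and we locate the error in the proof of that statement in Remark \ref{error}.

The following questions are left open in \cite{Kwela}. The first three are its Questions 7.5, 6.6 and 6.4, and the fourth is raised in its introduction. The fifth is due to Banakh and Jab\l o\'nska and is recorded in \cite[Section 7]{Kwela}.
\begin{itemize}
\item[(Q1)] Do Haar-countable sets form an ideal?
\item[(Q2)] Are countable unions of Haar-finite sets Haar-countable?
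\item[(Q3)] Can every Haar-finite set be covered by sets $B_k$, $k\in\N$, with $B_k$ Haar-$n_k$ for some $n_k$?
\item[(Q4)] Is every Borel null-finite subset of $\R$ Haar-finite?
\item[(Q5)] Can every set which is both Haar-null and Haar-meager be covered by countably many Borel null-finite sets?
\end{itemize}
We answer all five negatively, in every $X$. We know of no earlier answers, except that the version of (Q5) for \emph{closed} null-finite sets was refuted in \cite[Corollary 7.4]{Kwela} for $\R$ and in \cite{BJ} for a product of finite cyclic groups.

Our method has two sources. Elekes and Vidny\'anszky \cite[Section 3.2]{EV}, building on work of Solecki \cite{Sol}, showed that in a non-locally compact group the compact sets can be translated so that no translate of a given compact set meets two of them. This is impossible in a locally compact group. There, however, a null set can contain translates of many very small sets: Elekes and Stepr\=ans \cite{ES} proved that the compact null set of Erd\H os and Kakutani \cite{EK} meets some translate of each Cantor set in $\R$ in an uncountable set. We combine the two phenomena. In every $X$, all sufficiently thin compact sets can be translated apart, and in such a way that their union is closed.

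After the preliminaries, this is proved in Section 3. Section 4 contains a stronger form of Theorem \ref{main}, which settles (Q1) and (Q2). Section 5 deals with (Q3), and Section 6 with (Q4) and (Q5).

\section{Preliminaries}

The group $X$ has no isolated points. Fix a compatible complete invariant metric on $X$ and write $\|x\|$ for the distance from $x$ to $0$. Put
$$U(r)=\{x:\|x\|<r\},\qquad V(r)=\{x:\|x\|\le r\},\qquad V=V(1).$$
If $X$ is locally compact, we rescale the metric so that $V$ is compact. \emph{All our examples are closed subsets of $V$, so they are compact whenever $X$ is locally compact.} The distance to the empty set is $\infty$.

Let $\K$ be the space of nonempty compact subsets of $X$ with the Hausdorff metric $d_H$. It is complete and separable. If $K_j\to K$ in $\K$, then every sequence of points $a_j\in K_j$ has a subsequence converging to a point of $K$. A subfamily of $\K$ is \emph{invariant} if it is closed under translations. For $m\in\N$ and $K\in\K$ let
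$$\rho_m(K)=\inf\{d_H(K,F):F\in\K,\ |F|\le m\}.$$
The functions $\rho_m$ are $1$-Lipschitz, translation invariant and nonincreasing in $m$. Moreover, $\rho_m(K)>0$ if $K$ is infinite, and
$$\diam K\le2\rho_1(K),\qquad \rho_{mn}(K+L)\le\rho_m(K)+\rho_n(L).$$

We need two classical theorems.

\begin{thm}[Mycielski; {\cite[19.1]{Kechris}}]\label{myc}
Let $Y$ be a nonempty perfect Polish space and let $R_k\subseteq Y^{n_k}$, $k\in\N$, be meager. There is a Cantor set $D\subseteq Y$ such that no tuple of pairwise distinct points of $D$ belongs to any $R_k$.
\end{thm}

\begin{thm}[Galvin; {\cite[19.7]{Kechris}}]\label{galvin}
For every Borel coloring of the two-element subsets of a Cantor set with finitely many colors, there is a Cantor subset all of whose pairs have the same color.
\end{thm}

The next fact is standard.

\begin{lem}\label{thinsub}
For any positive numbers $t_m$, $m\in\N$, every Cantor set $D\subseteq X$ contains a Cantor set $K$ with $\rho_m(K)\le t_m$ for all $m$.
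\end{lem}

\begin{proof}
Take $s_m>0$ with $\sum_{i\ge m}s_i\le t_m$ for all $m$. Let $p\colon\N\to\N$ satisfy $p(m)\le m$ and take every value infinitely often. Choose distinct points $d_1,d_2,\ldots\in D$ with $\|d_{m+1}-d_{p(m)}\|<s_m$. The closure $K$ of $\{d_m:m\in\N\}$ is a perfect subset of $D$, and $d_H(K,\{d_1,\ldots,d_m\})\le\sum_{i\ge m}s_i$.
\end{proof}

\section{Translating thin sets apart}

We first translate finite sets apart and then pass to the limit. In locally compact groups the necessary room is provided by the following lemma.

\begin{lem}\label{room}
Let $X$ be locally compact, with Haar measure $\lambda$. Let $H\in\K$, $m\in\N$, $\e\in(0,1)$ and $\gamma>0$.
\begin{itemize}
\item[(i)] There is a compact set $W$ with $\lambda(W)<\gamma$ such that for every $F\subseteq H$ with $|F|\le m$ there is $x\in U(\e)$ with $F+x\subseteq W$.
\item[(ii)] If $L$ is compact and $m\lambda(L)<\lambda(U(\e/2))$, then $W$ can be chosen disjoint from $L$.
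\end{itemize}
\end{lem}

\begin{proof}
Finite sets are null, and $\lambda(L+V(r))\to\lambda(L)$ as $r\to0$ for every compact $L$.

{\bf (i):} We use induction on $m$, for all $\e$ at once, starting with $W=\emptyset$ for $m=0$. Suppose that $W'$ works for $m$ and $\e/2$. Choose $r\in(0,\e/2)$ with $\lambda(W'+V(r))<\gamma$ and a finite set $N$ with $H+V\subseteq N+U(r)$. Put $W=(W'+V(r))\cup N$.

Let $F=F'\cup\{y\}\subseteq H$, where $|F'|\le m$. There is $x'\in U(\e/2)$ with $F'+x'\subseteq W'$, and there is $x''\in U(r)$ with $y+x'+x''\in N$. Then $F+x'+x''\subseteq W$.

{\bf (ii):} Choose $r\in(0,1)$ so that $L'=L+V(r)$ still satisfies $m\lambda(L')<\lambda(U(\e/2))$. For each tuple $(y_1,\ldots,y_m)\in(H+V)^m$ the sets $L'-y_i$ do not cover $U(\e/2)$. Hence there is $t\in U(\e/2)$ with $y_i+t\notin L'$ for all $i$. Each $t$ works for an open set of tuples. By compactness, $t$ can always be taken from one finite set $T\subseteq U(\e/2)$.

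Apply (i) to $H+T$, $m|T|$, $\e/2$ and $\gamma$, obtaining $W'$, and put $W=W'\setminus(L+U(r))$. Given $F\subseteq H$ with $|F|\le m$, find $x\in U(\e/2)$ with $F+T+x\subseteq W'$. Then find $t\in T$ with $(F+x+t)\cap L'=\emptyset$. We get $F+x+t\subseteq W$.
\end{proof}

From now on $X$ is again arbitrary. Let $\cV_m$ be the family of nonempty subsets of $V$ with at most $m$ elements. The second case in the next proof is Solecki's argument, as presented in \cite[Section 3.2]{EV}.

\begin{lem}\label{finite}
Let $m\in\N$, $\e\in(0,1)$, and let $Z=-Z$ be a nonempty finite subset of $X$. There are $\eta>0$ and points $x_F\in U(\e)$, $F\in\cV_m$, such that for all $F,G\in\cV_m$
$$d_H(F,G)>\e\ \Longrightarrow\ \dist\big((F+x_F)-(G+x_G),Z\big)\ge\eta.$$
\end{lem}

\begin{proof}
Suppose first that $X$ is locally compact. Then $\cV_m$ is totally bounded, so it can be partitioned into finitely many classes, say $N$, of diameter at most $\e$. Put
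$$\gamma=\frac{\lambda(U(\e/2))}{mN|Z|}.$$
Use Lemma \ref{room}(ii) with $H=V$ to choose compact sets $W_1,\ldots,W_N$ successively, with $W_i$ disjoint from $L_i=\bigcup_{j<i}(W_j+Z)$. This is possible, as $\lambda(L_i)<N|Z|\gamma$. For $i\ne j$ the compact set $W_i-W_j$ misses $Z$. So there is $\eta>0$ with $\dist(W_i-W_j,Z)\ge\eta$ whenever $i\neq j$. For $F$ in the $i$th class choose $x_F\in U(\e)$ with $F+x_F\subseteq W_i$. Sets at distance greater than $\e$ lie in different classes, and the assertion follows.

Suppose now that $X$ is not locally compact. Then $U(\e)$ is not totally bounded. Choose $\eta\in(0,\e/2)$ such that finitely many balls of radius $3\eta$ never cover $U(\e)$. Let $(F_i)$ be a dense sequence in $\cV_m$. Recursively choose $x_i\in U(\e)$ at distance at least $3\eta$ from the finite set $\bigcup_{j<i}(x_j+F_j-F_i+Z)$. Then
$$\dist\big((F_i+x_i)-(F_j+x_j),Z\big)\ge3\eta\qquad(i\ne j).$$
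To each $F\in\cV_m$ assign an index $i$ with $d_H(F,F_i)<\eta$ and put $x_F=x_i$. Sets at distance greater than $\e$ receive different indices, so the triangle inequality finishes the proof.
\end{proof}

\begin{thm}\label{apart}
There are positive numbers $\delta_0,\delta_1,\ldots$, points $u_1,u_2,\ldots\in X$ and a family $\cP\subseteq\K$ such that $\delta_0=1/4$,
\begin{equation}\label{scales}
20\delta_m\le\|u_m\|<\delta_{m-1}\qquad(m\in\N),
\end{equation}
and the following holds. Call $K\in\K$ \emph{thin} if $\rho_m(K)\le\delta_m$ for all $m\in\N$, and put
$$c(\alpha)=\sum_{m\in\N}\alpha_mu_m\quad(\alpha\in2^\N),\qquad C=c[2^\N].$$
Then all members of $\cP$ are thin subsets of $V$, and:
\begin{itemize}
\item[(a)] every translate of $C$ meets at most one member of $\cP$;
\item[(b)] for every closed $\F\subseteq\K$ the set $A(\F)=\bigcup(\cP\cap\F)$ is closed;
\item[(c)] every thin set has a translate in $\cP$.
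\end{itemize}
\end{thm}

\begin{proof}
\textbf{Step 1: Construction.}
Suppose that $\delta_{m-1}$ and $u_1,\ldots,u_{m-1}$ are defined. Choose $u_m$ with $0<\|u_m\|<\delta_{m-1}$ and let
$$Z_m=\Big\{\sum_{i\le m}\beta_iu_i:\ \beta_i\in\{-1,0,1\}\Big\}.$$
Lemma \ref{finite}, applied to $m$, $\delta_{m-1}$ and $Z_m$, gives $\eta_m>0$ and points $x^m_F\in U(\delta_{m-1})$. Put
$$\cS_m=\{F+x^m_F:F\in\cV_m\},\qquad\delta_m=\tfrac1{20}\min\{\eta_m,\|u_m\|\}.$$
Then \eqref{scales} holds, and hence
\begin{equation}\label{tails}
\sum_{i>m}\|u_i\|<\sum_{i\ge m}\delta_i<2\delta_m\qquad(m\ge0).
\end{equation}
Let $\cP$ consist of all thin sets $K\subseteq V$ whose $d_H$-distance from $\cS_m$ is at most $4\delta_m$ for every $m\in\N$. This is a closed subset of $\K$.

\textbf{Step 2: Proof of (a) and (b).}
We claim that for $K,K'\in\cP$ and $m\in\N$
\begin{equation}\label{key}
\dist(K-K',Z_m)\le2\delta_m\ \Longrightarrow\ d_H(K,K')\le4\delta_{m-1}.
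\end{equation}
Indeed, take $F,G\in\cV_m$ with $d_H(K,F+x^m_F)<5\delta_m$ and $d_H(K',G+x^m_G)<5\delta_m$. The assumption gives
$$\dist\big((F+x^m_F)-(G+x^m_G),Z_m\big)\le12\delta_m<\eta_m.$$
Therefore $d_H(F,G)\le\delta_{m-1}$, and $d_H(K,K')\le10\delta_m+3\delta_{m-1}\le4\delta_{m-1}$.

If a translate of $C$ meets both $K$ and $K'$, then $K-K'$ contains a point of $C-C$. By \eqref{tails} this point is within $2\delta_m$ of $Z_m$ for every $m$. So $K=K'$ by \eqref{key}, which proves (a).

For (b), let $a_j\in K_j\in\cP\cap\F$ and $a_j\to a$. As $0\in Z_m$ for all $m$, \eqref{key} shows that $(K_j)$ is a Cauchy sequence. Its limit belongs to $\cP\cap\F$ and contains $a$.

\textbf{Step 3: Proof of (c).}
Let $K$ be thin. We may assume that $0\in K$, so $K\subseteq V(2\delta_1)$. Starting with $y_0=0$, we define points $y_m$ with $\|y_m-y_{m-1}\|<\delta_{m-1}$. Given $y_0,\ldots,y_{m-1}$, we have $\|y_{m-1}\|<1/2$ by \eqref{tails}. Choose $F_m$ with $|F_m|\le m$ and $d_H(K+y_{m-1},F_m)<2\delta_m$. Since $1/2+4\delta_1<1$, we have $F_m\in\cV_m$. Put $y_m=y_{m-1}+x^m_{F_m}$.

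By \eqref{tails}, the limit $y=\lim y_m$ exists and $\|y-y_m\|<2\delta_m$ for all $m\geq0$. Thus $K+y\subseteq V$ and $d_H(K+y,F_m+x^m_{F_m})<4\delta_m$ for all $m\in\N$. Hence $K+y\in\cP$.
\end{proof}

The objects of Theorem \ref{apart} are fixed for the rest of the paper. Note that if $\F$ is invariant, then $A(\F)$ contains a translate of every thin member of $\F$.

By \eqref{scales}, the open intervals $I_m=(\|u_m\|/2,\,2\|u_m\|)$ are pairwise disjoint. By \eqref{scales} and \eqref{tails},
\begin{equation}\label{dist}
\|c(\alpha)-c(\beta)\|\in I_m\quad\text{if $m$ is the first index with $\alpha_m\ne\beta_m$.}
\end{equation}
In particular, the continuous map $c$ is injective and $C$ is a Cantor set.

In Sections 5 and 6 the natural families of compact sets are $G_\delta$ and not closed. The next corollary produces closed examples from them.

\begin{cor}\label{gdelta}
Let $\G=\bigcap_{m\in\N}\cO_m$, where the families $\cO_m\subseteq\K$ are open and invariant. There are a closed set $A\subseteq V$ and numbers $r(F,N)>0$, for $F\in\G$ and $N\in\N$, such that:
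\begin{itemize}
\item[(i)] every infinite set of the form $A\cap(C+x)$ is contained in a member of $\G$;
\item[(ii)] if $1=N_0<N_1<\ldots$ are integers and sets $F_j\in\G$ satisfy $|F_j|\le N_j$ and $d_H(F_j,F_{j+1})\le r(F_j,N_{j+1})$ for all $j\ge0$, then $(F_j)$ converges in $\K$ and $A$ contains a translate of its limit.
\end{itemize}
Moreover, $r(F,N)\le4^{-N}$.
\end{cor}

\begin{proof}
Let $\varphi_m(K)$ be the minimum of $\delta_m$ and the $d_H$-distance from $K$ to $\K\setminus\cO_m$. This function is $1$-Lipschitz, translation invariant, and positive exactly on $\cO_m$. So
$$\F=\{K\in\K:\rho_m(K)\le\varphi_m(K)\text{ for all }m\}$$
is a closed invariant family of thin sets, and its infinite members belong to $\G$. Put $A=A(\F)$ and $r(F,N)=4^{-N}\min_{m\le N}\varphi_m(F)$. By Theorem \ref{apart}, $A$ is closed and satisfies (i).

A sequence $(F_j)$ as in (ii) is Cauchy. Let $K$ be its limit. It suffices to show that $K\in\F$. Fix $m$ and let $N_j\le m<N_{j+1}$. For $i\ge j$ we have
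$$d_H(F_i,F_{i+1})\le4^{-N_{i+1}}\varphi_m(F_i),\quad\text{hence}\quad\varphi_m(F_{i+1})\le(1+4^{-N_{i+1}})\varphi_m(F_i).$$
As $\sum_{i\ge 0}4^{-N_{i+1}}\le1/12$, we get $\varphi_m(F_i)\le2\varphi_m(F_j)$ for all $i\ge j$, and then $d_H(K,F_j)\le\varphi_m(F_j)/6$. Consequently,
$$\rho_m(K)\le d_H(K,F_j)\le\varphi_m(F_j)-d_H(K,F_j)\le\varphi_m(K),$$
as required.
\end{proof}

\section{Haar-$1$ sets}

We now construct a family of Haar-$1$ sets and determine exactly which of their finite unions are Haar-countable. Theorem \ref{main} is the case in which $S_1$ and $S_2$ are the even and the odd numbers. Dividing the scales between two sets is an idea used also in \cite{BLR}.

\begin{thm}\label{family}
There are closed Haar-$1$ sets $A_S\subseteq V$, indexed by the infinite sets $S\subseteq\N$, such that for all infinite $S_1,\ldots,S_n\subseteq\N$:
\begin{itemize}
\item[(a)] if $S_1\cap\ldots\cap S_n$ is infinite, then $A_{S_1}\cup\ldots\cup A_{S_n}$ is Haar-$n$;
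\item[(b)] if $S_1\cap\ldots\cap S_n$ is finite, then every Cantor set in $X$ has a Cantor subset, and every convergent sequence in $X$ has a subsequence, which can be translated into one of the sets $A_{S_i}$. In particular, $A_{S_1}\cup\ldots\cup A_{S_n}$ is neither Haar-countable nor null-finite.
\end{itemize}
\end{thm}

\begin{proof}
For $S\subseteq\N$ let $J_S=\bigcup_{m\in S}I_m$ and
$$\F_S=\{K\in\K:\ \|a-b\|\notin J_S\text{ for all }a,b\in K\}.$$
This family is invariant, and it is closed because $J_S$ is open. So $A_S=A(\F_S)$ is closed.

If $S$ is infinite, then $C_S=\{c(\alpha):\alpha_m=0\text{ for all }m\notin S\}$ is a Cantor set. Suppose that $A_S\cap(C_S+x)$ contains two distinct points. By \eqref{dist} their distance lies in $J_S$. By Theorem \ref{apart}(a) they belong to the same member of $\F_S$, which is a contradiction. Hence $A_S$ is Haar-$1$ with witness $C_S$.

{\bf (a):} For $T=S_1\cap\ldots\cap S_n$ the Cantor set $C_T$ is contained in every $C_{S_i}$. Each of its translates therefore meets the union in at most $n$ points.

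{\bf (b):} The intervals $I_m$ are pairwise disjoint, so $J_{S_1}\cap\ldots\cap J_{S_n}$ is the union of finitely many of them. Hence it misses $(0,r)$ for some $r>0$. Color a pair $\{a,b\}\subseteq X$ with $0<\|a-b\|<r$ by the least $i$ such that $\|a-b\|\notin J_{S_i}$. This coloring is Borel.

Let $D$ be a Cantor set. We may assume that $\diam D<r$. By Theorem \ref{galvin} and Lemma \ref{thinsub}, there is a thin Cantor set $K\subseteq D$ all of whose pairs have the same color $i$. Then $K\in\F_{S_i}$, so $A_{S_i}$ contains a translate of $K$.

Now let $z_k\to z$. Passing to a subsequence, we may assume that $(z_k)$ is constant or injective and that its range has diameter less than $r$. By Ramsey's theorem we may further assume that, for some $i$, no distance $\|z_k-z_l\|$ lies in $J_{S_i}$. Finally, we may assume that $\|z_k-z\|\le\delta_k$ for all $k$. Since $J_{S_i}$ is open, the set $K=\{z\}\cup\{z_k:k\in\N\}$ belongs to $\F_{S_i}$. It is thin, as $d_H(K,\{z,z_1,\ldots,z_{m-1}\})\le\delta_m$. Again $A_{S_i}$ contains a translate of $K$.
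\end{proof}

This answers (Q1) and (Q2). It also covers every intermediate notion of smallness.

\begin{cor}
Let $\I$ be a semi-ideal on $2^\N$ which contains all singletons and no Cantor set. Then the Haar-$\I$ subsets of $X$ do not form an ideal.
\end{cor}

\begin{proof}
The sets $A,B$ of Theorem \ref{main} are Haar-$\I$. Suppose that $f$ witnesses that $A\cup B$ is Haar-$\I$. Closed members of $\I$ are countable, so all sets $f^{-1}[(A\cup B)+x]$ are countable. In particular, $f$ has countable fibers, and its range contains a Cantor set. This Cantor set witnesses that $A\cup B$ is Haar-countable, a contradiction.
\end{proof}

\begin{cor}
There are continuum many closed Haar-$1$ sets in $X$ such that no union of two distinct ones is Haar-countable or null-finite. For each $n\in\N$ there are $n+1$ closed Haar-$1$ sets such that the union of any $n$ of them is Haar-$n$, while the union of all of them is neither Haar-countable nor null-finite.
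\end{cor}

\begin{proof}
For the first part, let $S$ range over an almost disjoint family of size continuum. For the second, partition $\N$ into $n+1$ infinite sets and let $S$ range over their complements.
\end{proof}

\begin{remark}\label{sharp}
If $X$ is not locally compact and $K\subseteq X$ is compact, then $K-K$ is nowhere dense, so $K$ is Haar-$1$ by Theorem \ref{myc}. Hence the sets in Theorem \ref{main} can both be compact only if $X$ is locally compact.
\end{remark}

\begin{remark}\label{error}
According to \cite[Theorem 2.3]{Kwela}, the union of two closed Haar-$1$ sets would be Haar-$2$, and a countable union of such sets would be Haar-countable. The proof there rests on the claim that for a $\sigma$-compact Haar-$n$ set the witnessing maps are comeager in $C(2^\N,X)$. This claim fails for an elementary reason.

Let $E_0$ and $E_1$ consist of the sums $\sum a_k10^{-k}$, $a_k\in\{0,\ldots,9\}$, taken over even and over odd $k\in\N$, respectively. Each $E_i-E_i$ is compact and null, being covered by $19^n$ intervals of length $2\cdot100^{-n}$, whereas $E_0+E_1=[0,1]$. For $K=E_0\cup(5-E_1)$ we get
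$$K-K=(E_0-E_0)\cup(E_1-E_1)\cup[4,5]\cup[-5,-4].$$
By Theorem \ref{myc} applied to $[0,1]$, the set $K$ is Haar-$1$. But no map with two values at a distance belonging to $(4,5)$ witnesses this, and such maps form a nonempty open set.
\end{remark}

\section{Haar-finite sets}

In this section we answer (Q3). The example will contain, for every sequence of potential witnesses, an infinite sum of finite pieces of them. The last part of the proof is the category argument used for the graph $G_0$ in \cite{KST}.

\begin{thm}\label{haarfinite}
There is a closed Haar-finite set $A\subseteq V$ which cannot be covered by sets $B_k$, $k\in\N$, such that each $B_k$ is Haar-$n_k$ for some $n_k\in\N$.
\end{thm}

\begin{proof}
\textbf{Step 1: The set $A$ and its witness.}
Let $k_1,\ldots,k_n$ be integers with $k_i=\pm1$ for some $i$. The closed set $\{(c_1,\ldots,c_n)\in C^n:\sum_j k_jc_j=0\}$ is nowhere dense, since on this set $c_i$ is determined by the other coordinates. By Theorem \ref{myc}, there is a Cantor set $E\subseteq C$ whose pairwise distinct points satisfy none of these equations. In particular, for $e_1,e_2,e_3,e_4\in E$:
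\begin{itemize}
\item[(E1)] if $e_1-e_2=e_3-e_4\ne0$, then $\{e_1,e_2\}=\{e_3,e_4\}$;
\item[(E2)] if $e_1,e_2,e_3,e_4$ are pairwise distinct, then $e_1-e_2-e_3+e_4\notin E-E$.
\end{itemize}
Indeed, a failure of either statement gives an equation in which some point occurs exactly once.

Call a nonempty finite set $T$ \emph{forbidden} if it is contained in a translate of $E$ and $|T|\cdot\diam T\ge1$. Let $\cO_m$ consist of those $K\in\K$ which contain no forbidden set $T$ with $|T|\le m$ and with all distances between distinct points at least $1/m$. This family is invariant. It is also open. For if $K_j\to K$ and $T_j\subseteq K_j\cap(E+x_j)$ are such forbidden sets, then along a subsequence $|T_j|$ is constant and the points of $T_j$, as well as $x_j$, converge. The limit is a forbidden subset of $K$ of the same kind.

The family $\G=\bigcap_m\cO_m$ consists of the compact sets with no forbidden subset. Each of them meets every translate of $E$ in a finite set. Let $A$ and $r$ be given by Corollary \ref{gdelta}. By item (i) there, $A$ is Haar-finite with witness $E$.

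\textbf{Step 2: Thinning a Cantor set.}
\emph{Let $D\subseteq X$ be a Cantor set and let $R\subseteq E$ be finite. There are an infinite $D'\subseteq D$ and $\gamma>0$ such that}
\begin{equation}\label{away}
d-d'=e-e'\ne0,\quad d,d'\in D',\quad e,e'\in E\quad\Longrightarrow\quad\dist(e,R)\ge\gamma.
\end{equation}

Suppose first that $D\cap(d+E-E)$ is countable for every $d\in D$. Then we can recursively choose an infinite $D'$ with no nonzero difference in $E-E$, and \eqref{away} holds vacuously.

Otherwise there is $d_0\in D$ such that uncountably many $d\in D\setminus\{d_0\}$ can be written as $d=d_0+e_d-e'_d$ with $e_d,e'_d\in E$. Fix such representations. If every point of $E$ belongs to $\{e_d,e'_d\}$ for only countably many $d$, let $D'$ consist of infinitely many $d$ for which these pairs are pairwise disjoint. By (E2), condition \eqref{away} is again vacuous.

In the remaining case one of $e_d$, $e'_d$ is constant for uncountably many $d$. So $D$ contains $t+\sigma E'$ for some $t\in X$, $\sigma\in\{-1,1\}$ and uncountable $E'\subseteq E$. For some $\gamma>0$ the set $E''=\{e\in E':\dist(e,R)\ge\gamma\}$ is infinite. By (E1), $D'=t+\sigma E''$ satisfies \eqref{away}.

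\textbf{Step 3: Extending finite members of $\G$.}
\emph{Let $F\in\G$ be finite, let $D\subseteq X$ be a Cantor set and let $n\in\N$. There are $n$-element sets $Y\ni0$ of arbitrarily small diameter, each contained in a translate of $D$, such that $F+Y\in\G$.}

By (E1), the set
$$R=\{e\in E:\ e-e'\in F-F\text{ for some }e'\in E\setminus\{e\}\}$$
is finite. Take $D'$ and $\gamma$ from Step 2. Since $D'$ has an accumulation point, there are $n$-element sets $Y_l\ni0$, each contained in a translate of $D'$, with $\diam Y_l\to0$. We show that $F+Y_l\in\G$ for all large $l$.

If not, then after passing to a subsequence there are forbidden sets $T_l\subseteq F+Y_l$ and points $x_l$ with $T_l+x_l\subseteq E$. All $x_l$ lie in the compact set $E-F-(D-D)$. So we may assume that $x_l\to x$ and that
$$G=\{f\in F:T_l\cap(f+Y_l)\ne\emptyset\}$$
does not depend on $l$. Then $G+x\subseteq E$. As $G\subseteq F$ is not forbidden, $|G|\cdot\diam G<1$.

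If $|G|=1$, then $|T_l|\cdot\diam T_l\le n\diam Y_l\to0$, which is impossible. So $|G|\ge2$, and therefore $G+x\subseteq R$. For large $l$, every point of $T_l+x_l$ is thus at distance less than $\gamma$ from $R$. The difference of two points of $f+Y_l$ belongs to $D'-D'$. Hence, by \eqref{away}, $T_l$ has at most one point in each $f+Y_l$. It follows that
$$|T_l|\cdot\diam T_l\le|G|\,(\diam G+2\diam Y_l)<1$$
for large $l$, a contradiction.

\textbf{Step 4: $A$ has no cover as in the statement.}
Suppose that $A\subseteq\bigcup_kB_k$, where $B_k$ is Borel and Haar-$n_k$ with witness $D_k$. Let $\kappa\colon\N\to\N$ take every value infinitely often, and put $N_0=1$ and $N_j=N_{j-1}(n_{\kappa(j)}+1)$. Start with $F_0=\{0\}\in\G$. Using Step 3, choose successively sets $Y_j\ni0$, $j\in\N$, such that
\begin{itemize}
\item $Y_j$ has $n_{\kappa(j)}+1$ elements and lies in a translate of $D_{\kappa(j)}$;
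\item $\diam Y_j\le r(F_{j-1},N_j)$ and $F_j=F_{j-1}+Y_j\in\G$.
\end{itemize}
The map $g\colon\prod_jY_j\to X$, $g(y)=\sum_jy_j$, is continuous, and its range is the limit of $(F_j)$. By Corollary \ref{gdelta}(ii), there is $x$ with $g(y)+x\in A$ for all $y$.

By the Baire category theorem, for some $k$ the Borel set $H=g^{-1}[B_k-x]$ is comeager in a set $O$ obtained by fixing finitely many coordinates. Choose a coordinate $j$ which is not fixed and satisfies $\kappa(j)=k$. A cyclic permutation of $Y_j$ induces a homeomorphism of $O$ of finite order. As $H$ is comeager in $O$, some orbit of this homeomorphism is contained in $H$. This means that $B_k$ contains a translate of $Y_j$. So $B_k$ meets a translate of $D_k$ in at least $n_k+1$ points, a contradiction.
\end{proof}

\section{Null-finite and Haar-countable sets}

It remains to answer (Q4) and (Q5). Both proofs use the convolution argument by which Haar-null sets are shown to form a $\sigma$-ideal \cite{Chr}. If compact sets $Q_k\ni0$ satisfy $\sum_k\diam Q_k<\infty$, then $\sum_kQ_k$ denotes the compact set of all sums $\sum_kq_k$ with $q_k\in Q_k$.

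\begin{lem}\label{fubini}
Let $Q_k$ be as above and let $B_k\subseteq X$ be Borel. Suppose that each $Q_k$ carries a Borel probability measure $\mu_k$ vanishing on all translates of $B_k$. Then $\bigcup_kB_k$ contains no translate of $\sum_kQ_k$.
\end{lem}

\begin{proof}
Fix $x\in X$. By Fubini's theorem, each of the sets $\{q\in\prod_iQ_i:x+\sum_iq_i\in B_k\}$ is null for the product of the measures $\mu_i$. So these sets do not cover $\prod_iQ_i$.
\end{proof}

If $D$ witnesses that a Borel set $B$ is Haar-countable, then every atomless Borel probability measure concentrated on a translate of $D$ vanishes on all translates of $B$. Every Cantor set carries an atomless Borel probability measure.

\begin{thm}\label{nullfinite}
There is a closed null-finite set $A\subseteq V$ which is not a countable union of Haar-countable sets.
\end{thm}

\begin{proof}
The families $\cO_m=\{K\in\K:u_m\notin K-K\}$ are open and invariant. Let $\G=\bigcap_m\cO_m$, and take $A$ and $r$ from Corollary \ref{gdelta}.

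Suppose that $x+u_m\in A$ for infinitely many $m$. Then $x\in A$, since $A$ is closed. As $0$ and all $u_m$ lie in $C$, Corollary \ref{gdelta}(i) gives a member of $\G$ containing $x$ and some $x+u_m$. This is impossible, so $A$ is null-finite.

Observe that if $F\in\G$ is finite, then $F+\{0,y\}\in\G$ for all sufficiently small $y\notin\{\pm u_m:m\in\N\}$. Indeed, the finitely many nonzero elements of $F-F$ lie outside the compact set $\{0\}\cup\{u_m:m\in\N\}$. Also, $\G$ is closed under taking nonempty compact subsets.

Let $B_k$, $k\in\N$, be Borel Haar-countable sets with witnesses $D_k\ni0$. We define finite sets $Q_k^0\subseteq Q_k^1\subseteq\ldots\subseteq D_k$, starting with $Q^0_k=\{0\}$, so that $F_j=\sum_kQ^j_k$ is a finite member of $\G$. At stage $j\ge0$ we treat one pair $(k,q)$ with $q\in Q^j_k$. We arrange that every pair which ever becomes available is treated infinitely often. Every neighborhood of $q$ in $D_k$ is uncountable, so there is $q'\in D_k\setminus Q^j_k$ with
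$$\|q'-q\|\le r(F_j,2^{j+1})\quad\text{and}\quad F_j+\{0,q'-q\}\in\G.$$
Put $Q^{j+1}_k=Q^j_k\cup\{q'\}$ and $Q^{j+1}_l=Q^j_l$ for $l\ne k$. Then $F_j\subseteq F_{j+1}\subseteq F_j+\{0,q'-q\}$. Hence $F_{j+1}\in\G$, $|F_{j+1}|\le2^{j+1}$ and $d_H(F_j,F_{j+1})\le r(F_j,2^{j+1})$.

The closure $Q_k$ of $\bigcup_jQ^j_k$ is a Cantor subset of $D_k$, and
$$\sum_k\diam Q_k\le\sum_jr(F_j,2^{j+1})<\infty.$$
The set $\sum_kQ_k$ is the closure of $\bigcup_jF_j$, hence the limit of $(F_j)$. By Corollary \ref{gdelta}(ii) with $N_j=2^j$, a translate of it lies in $A$. By Lemma \ref{fubini}, $A\not\subseteq\bigcup_kB_k$.
\end{proof}

Step 2 of the next proof is a variant of the argument in \cite{BJ} that Borel null-finite sets are Haar-null.

\begin{thm}\label{nullmeager}
There is a closed set $M\subseteq V$ which is Haar-null and Haar-meager, but cannot be covered by countably many Borel sets each of which is null-finite or Haar-countable.
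\end{thm}

\begin{proof}
Let $M=A(\K)$. This closed set contains a translate of every thin set.

\textbf{Step 1: $M$ is Haar-null and Haar-meager.}
Fix $x\in X$ and $m\in\N$. By Theorem \ref{apart}(a), the set $C\cap(M+x)$ lies in a thin set, so it is covered by $m$ balls of radius $2\delta_m$. If $\alpha$ and $\beta$ differ in one of the first $m$ coordinates, then $\|c(\alpha)-c(\beta)\|>10\delta_m$ by \eqref{scales} and \eqref{dist}. Hence $c^{-1}[M+x]$ has measure at most $m2^{-m}$ for the usual product measure $\nu$ on $2^\N$. As $m$ is arbitrary, this closed set is null, and therefore also nowhere dense.

\textbf{Step 2: Witnessing measures with small supports.}
\emph{Let $B$ be Borel and either Haar-countable or null-finite, and let $t_1\ge t_2\ge\ldots>0$. There is a compact set $Q\ni0$ with $\rho_j(Q)\le t_j$ for all $j$ which carries a Borel probability measure vanishing on all translates of $B$.}

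For Haar-countable $B$ this follows from Lemma \ref{thinsub} applied to a witness. Let $B$ be null-finite with witness $(z_i)$. Subtracting the limit and passing to a subsequence, we may assume that $\sum_{i>n}\|z_i\|\le t_{2^{n+1}}$ for all $n\ge0$. Put $g(\alpha)=\sum_i\alpha_iz_i$ and $Q=g[2^\N]$. For $2^n\le j<2^{n+1}$ we have $\rho_j(Q)\le\sum_{i>n}\|z_i\|\le t_j$.

We check that the image of $\nu$ under $g$ is as required. Suppose that $H=g^{-1}[B+x]$ has positive measure. Let $\sigma_i$ change the $i$th coordinate of points of $2^\N$. Approximating $H$ by clopen sets, we see that $\nu(H\cap\sigma_i[H])\to\nu(H)$. So the measures of the sets $\{\alpha\in H\cap\sigma_i[H]:\alpha_i=0\}$ tend to $\nu(H)/2>0$, and some $\alpha$ belongs to infinitely many of them. Then $g(\alpha)+z_i=g(\sigma_i(\alpha))\in B+x$ for infinitely many $i$, contrary to the choice of $(z_i)$.

\textbf{Step 3: $M$ has no cover as in the statement.}
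Let $B_k$, $k\in\N$, be Borel sets, each null-finite or Haar-countable. Put $\tau_j=\delta_{(j+1)^{j+1}}$. Apply Step 2 to $B_k$ with $t_j=2^{-k-1}\min\{\tau_j,\tau_k\}$, obtaining $Q_k$. Then $\rho_j(Q_k)\le2^{-k}\tau_j$ for all $j$, and $\diam Q_k\le2^{-k}\tau_k$. Let $P=\sum_kQ_k$. For $j\in\N$ and $j^j\le m<(j+1)^{j+1}$ we have
$$\rho_m(P)\le\rho_{j^j}(Q_1+\ldots+Q_j)+\sum_{k>j}\diam Q_k\le\sum_{k\le j}2^{-k}\tau_j+\sum_{k>j}2^{-k}\tau_k\le\tau_j\le\delta_m.$$
Thus $P$ is thin, and $M$ contains a translate of $P$. By Lemma \ref{fubini}, $M\not\subseteq\bigcup_kB_k$.
\end{proof}

Theorems \ref{haarfinite} and \ref{nullmeager} leave one neighboring comparison of $\sigma$-ideals undecided.

\begin{question}
Is every Haar-countable set a countable union of Haar-finite sets?
\end{question}

\end{document}
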